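# Discreteness of capacity-achieving inputs for timing channels via periodization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the capacity-achieving input of the timing channel $Y=X+Z$, $0\le X\le A$, is discrete, for every delay $Z$ that is a finite or infinite sum of independent exponential variables. Such noise is never analytic, so Smith's argument does not apply. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the means of the summands. We prove that the optimal input has finite support for every $A$ if and only if $\sum_j j\lambda_j=\infty$. When the series converges and $A$ is large, the optimal input is exactly uniform away from the endpoints. The passage time of a diffusion from a reflecting transmitter to an absorbing receiver lies at the critical exponent, on the discrete side. To prove finiteness, we wrap the optimal input onto a circle whose length grows with the required accuracy, and compare it there with randomly shifted, deformed lattices.

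**Key words.** channel capacity, timing channel, periodization, discrete input, Pólya frequency function

**MSC codes.** 94A40, 42A85, 60J60

## 1. Introduction

Whether a continuous channel is best used with finitely many symbols is a basic question of information theory. Smith [17] answered it affirmatively for Gaussian noise under a peak constraint. In his proof, the support of the optimal input lies in the zero set of an analytic function and hence has no accumulation point. The extensions to other additive noises in [6, 18] also rest on analyticity. The Gaussian case is now understood in detail. Following the bounds in [5, 19] and the heuristics in [1], the $A^{4/3}$ growth of the number of mass points was established in [7]; see also [9, 21].

In this paper we consider *timing channels*. A particle or packet is released at a time $X\in[0,A]$ and arrives at time $Y=X+Z$, where the delay $Z\ge0$ is independent of $X$. These channels model signalling through queues [2] and molecular communication [8, 13, 15]. We treat all delays of the form
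$$Z=\sum_{j\ge1}\lambda_j\mathsf e_j,\qquad \lambda_1\ge\lambda_2\ge\cdots\ge0,\qquad 0<\sum_j\lambda_j<\infty, \tag{1.1}$$
with independent standard exponential variables $\mathsf e_j$. Up to translation, their densities are exactly the Pólya frequency densities supported on a right half-line [16]. They include the passage times of birth–death chains and of diffusions started at a reflecting boundary [10, 12].

A delay density vanishes on a half-line, so it is not analytic, or even quasi-analytic. Smith's conclusion can indeed fail: for a single exponential delay, the optimal input has two atoms and a uniform part [15]. For diffusive delays, the literature gives capacity bounds [8, 13]. To our knowledge, discreteness had not been decided for any infinite sum (1.1).

We prove that
$$\text{the optimal input has finite support for every }A>0\iff\sum_{j\ge1}j\lambda_j=\infty. \tag{1.2}$$
The two directions are Theorems 4.4 and 5.3.

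Our approach to finiteness comes from the work of Ye, Tan, Wang and He [20] on density estimation. They reduce an exponentially decaying distribution modulo a period that grows with the desired accuracy, and then use lattice and Fourier methods on the torus. We wrap the optimal input in the same way. On the circle we compare it with slightly deformed lattices, whose response to the channel can be computed from Fourier series. Counting sign changes, and averaging over a random shift of the lattice, shows that the mass points can become denser only at a limited speed. They would need a length of order $\sum_j j\lambda_j$ to accumulate.

Several other ingredients have precedents for Gaussian noise. Wrapping gave a lower bound on the support size in [19], sign changes were counted in [5], and perturbed lattices with adjusted weights appear heuristically in [1]. Our converse uses a weighted energy estimate, in the spirit of [9] and of compact-support theorems for higher-order variational problems [3].

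Section 2 collects the optimality conditions. Section 3 constructs the deformed lattices. Sections 4 and 5 prove the two directions of (1.2). Section 6 gives examples and Section 7 concludes. Three technical proofs are in the appendices.

## 2. Notations and backgrounds

### 2.1. The noise

Conditioning on $Z-\lambda_1\mathsf e_1$ shows that the density $f$ of $Z$ satisfies
$$0<f(y)\le Ce^{-y/(2\lambda_1)}\quad(y>0),\qquad f(y)e^{y/\lambda_1}\text{ is nondecreasing}. \tag{2.1}$$
If all $\lambda_j>0$, then $f$ is smooth on $\mathbb R$ with bounded derivatives. Write $T\sigma=f*\sigma$ and $T^*h(x)=\mathbb E h(x+Z)$, and put
$$\Pi(s)=\prod_j(1+\lambda_js),\qquad \psi(l)=\log|\Pi(il)|,\qquad N(l)=l\psi'(l)=\sum_j\frac{\lambda_j^2l^2}{1+\lambda_j^2l^2}.$$
The operators $T$ and $T^*$ multiply $e^{ilx}$ by $1/\Pi(il)$ and $1/\Pi(-il)$. On $(0,\infty)$, $N(l)$ increases and $N(l)/l^2$ decreases.

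Let $\Pi_m$ be the product of the first $m$ factors. Let $T_m,T_m^*$ be the operators associated with $Z_m=\sum_{j>m}\lambda_j\mathsf e_j$. With $\partial=d/dx$,
$$\Pi_m(\partial)T=T_m,\qquad \Pi_m(-\partial)T^*=T_m^*. \tag{2.2}$$

### 2.2. Optimality conditions

The capacity is $\mathsf C(A)=\max\{\mathsf h(Y)-\mathsf h(Z)\}$, where $\mathsf h$ denotes differential entropy. By (2.1), $\mathsf h(Y)$ is weakly continuous in the input law. It is strictly concave because $T$ is injective. Hence there is a unique optimal law $P^*$.

A law $P$ is optimal if and only if the relative entropy $D(f(\cdot-x)\|TP)$ is at most some constant on $[0,A]$, with equality $P$-a.e. The constant is then $\mathsf C(A)$ [11]. For a finite positive measure $\mu$ on $[0,A]$, set
$$p=T\mu,\qquad u=\log p,\qquad g=T^*u,\qquad \nu=\mu-dx,\qquad v=T\nu=p-1.$$
Thus $\mu=e^{\mathsf C(A)+\mathsf h(Z)}P^*$ is the unique solution of
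$$g\ge0\ \text{ on }[0,A],\qquad g=0\quad\mu\text{-a.e.} \tag{2.3}$$
From now on $\mu$ denotes this solution and $S$ its support.

**Lemma 2.1.**

(i) *We have $0\in S$. The function $g$ is continuous on $(0,\infty)$ and vanishes on $S\setminus\{0\}$.*

(ii) *There is $C_0$, depending only on the noise, such that $\mu([x,x+1])\le C_0$ for all $x$, $p\le C_0$, and $|u(y)|\le C_0(1+(y-A)_+)$ for $y\ge1$.*

(iii) *If all $\lambda_j>0$, there is $x_1\in(0,A/2)$ such that $g>0$ on $(0,2x_1]$. Moreover, $|g^{(m)}|\le C\prod_{j\le m}(2/\lambda_j)$ on $[x_1,A]$, with $C$ independent of $m$.*

The proof is in Appendix A.

### 2.3. Sign changes on a circle

A periodic signed measure has *at most $2n$ sign changes* if the circle splits into $2n$ consecutive arcs on which it is alternately nonnegative and nonpositive. The next fact is classical [14].

**Lemma 2.2.** *Neither $T$ nor $T^*$ increases the number of sign changes of a periodic measure.*

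*Proof.* If $(1+\lambda\partial)h=\sigma$, then $(e^{x/\lambda}h)'=\lambda^{-1}e^{x/\lambda}\sigma$. So $\sigma$ has positive mass in every arc along which $h$ passes from negative to positive, and negative mass in every arc of the opposite kind. Hence $h$ has no more sign changes than $\sigma$. Iterate and pass to the limit. Reflection gives the claim for $T^*$. ∎

## 3. Deformed lattices on a circle

In this section all $\lambda_j$ are positive, and $A>0$ and $K\ge1$ are fixed.

**Definition 3.1.** A frequency $R$ is *$K$-admissible* if $\psi(R)\le KN(R)$ and $R\le N(R)^3$.

We let $R\to\infty$ through admissible values and write
$$N=N(R),\qquad \rho=\psi'(R)=N/R,\qquad \mathcal E=e^{-\psi(R)},\qquad\varepsilon=10^{-3}.$$
Then $N\to\infty$ and $\rho\to0$. The notation $X\lesssim X'$ means $|X|\le N^CX'$ for some fixed $C$. A quantity is *negligible* if it is $O(e^{-DN})$ for every fixed $D$. It is then smaller than every power of $\mathcal E$. The monotonicity of $N(l)$ and $N(l)/l^2$ gives
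$$\begin{gathered}\psi(R)-\psi(\varepsilon R)\ge N/3,\qquad \psi(l)\ge\psi(R)+N\log(l/R)\quad(l\ge R),\\ |\psi(l)-\psi(R)|\le4\varepsilon N\quad(|l-R|\le3\varepsilon R).\end{gathered} \tag{3.1}$$

### 3.1. The phase function

The constants $M\ge120$ and $0<c\le\varepsilon/10$ will be fixed in Lemma 3.3. Take $0\le y_1<y_2\le A$ with $y_2-y_1\le cN\rho$. All estimates are uniform in $y_1,y_2$.

Let $V$ be the continuous $a$-periodic function with minimum $0$ whose slope is $10$ on $[y_1,y_2]$, is $-10$ on $[y_1,y_2]+a/2$, and is $0$ on the rest of a period. Let $\beta$ be the centered Gaussian density with standard deviation $M\rho$. Define
$$\xi=R+\frac{V*\beta}{2\rho^2},\qquad \Theta(x)=\int_0^x\xi,\qquad w=e^{i\Theta}.$$
The mean of $\xi$ is at least $R$ and does not depend on $a$. We can therefore choose
$$a\in[N^2,N^2+1]\quad\text{such that $w$ is $a$-periodic}. \tag{3.2}$$
On the real axis, $R\le\xi\le(1+\varepsilon/2)R$.

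Let $\varpi$ be the convolution of $|V'|$ with the Gaussian density of standard deviation $2M\rho$. For fixed $D$, real $x$ and complex $|s|\le D\rho$,
$$|\xi'(x+s)|+\rho|\xi''(x+s)|\le C_{D,M}\rho^{-2}\varpi(x),\qquad \varpi\le10,\qquad\int_0^a\varpi\le20cN\rho. \tag{3.3}$$
In particular, $|\xi-R|\le\varepsilon R$ on the strip $\Sigma_D=\{|\operatorname{Im}z|\le D\rho\}$ once $R$ is large.

We denote the normalized Fourier coefficients of an $a$-periodic $F$ by $\widehat F(l)$, $l\in(2\pi/a)\mathbb Z$.

**Lemma 3.2.** *Let $s\in\{0,\varepsilon\}$ and $R'\in\{0,R\}$. Suppose that, for every fixed $D$ and large $R$, the $a$-periodic function $F$ is analytic on $\Sigma_D$ and satisfies $F(z)e^{-iR'z}\lesssim e^{sR|\operatorname{Im}z|}$ there. Then, for every fixed $D_0$,*
$$\sum_{|l-R'|>(s+\varepsilon)R}|\widehat F(l)|e^{D_0\rho|l-R'|}\quad\text{is negligible.}$$

*Proof.* Moving the contour to the boundary of $\Sigma_D$ gives $\widehat F(l)\lesssim e^{-D\rho|l-R'|/2}$ for these $l$. Sum the series, using $a/\rho\lesssim1$ and $\rho R=N$, and take $D$ large. ∎

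The lemma applies to $w$ and $\xi w$, with $R'=R$ and $s=\varepsilon$. Define periodic amplitudes $b_1,b_2$ by
$$Tw=b_1w,\qquad T^*Tw=b_2w.$$
Here, in the rest of this section, and in Appendix B, we replace $Z$ by $Z-t_0$, where $t_0=\operatorname{Re}\sum_j\lambda_j/(1+i\lambda_jR)$. This translation does not change $T^*\log T\sigma$ for any positive $\sigma$.

**Lemma 3.3.** *There are absolute constants $M$ and $c$ with the following properties for large $R$. On each strip $\Sigma_D$,*
$$|b_t(z)|\asymp e^{-t\psi(\xi(\operatorname{Re}z))},\qquad t=1,2, \tag{3.4}$$
*with constants depending on $D$. The phase $\Psi=\Theta+\arg b_2$ satisfies $\Psi'\ge R/2$ and*
$$\int_0^A\big|\Psi'(x)-\Theta'(x)-10\beta(x-y_2)+10\beta(x-y_1)\big|\,dx\le1. \tag{3.5}$$

The proof is in Appendix B. By (3.5), the channel moves about ten radians of phase from the neighborhood of $y_1$ to that of $y_2$.

### 3.2. The lattice measures

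**Proposition 3.4.** *Let $\eta=e^{-N/4}$. For large $R$ and every $\theta$, there is a positive $a$-periodic measure $\mu_\theta$, supported on $\{\Theta+\theta\in2\pi\mathbb Z\}$, such that $g_\theta=T^*\log T\mu_\theta$ satisfies*
$$g_\theta<0\ \text{ where }\cos(\Psi+\theta)=-1,\qquad g_\theta\ge2\mathcal E^3\ \text{ where }\cos(\Psi+\theta)\ge-1+2\eta .$$

*Proof.* By (3.4), the function
$$F=2(1-\eta)|b_2|+T^*|b_1|^2$$
extends analytically to every $\Sigma_D$ and is $O(\mathcal E^2)$ there. Indeed, $|b_2|$ extends as a square root of the nonvanishing function $b_2(z)\overline{b_2(\bar z)}$. By Lemma 3.2, its Fourier truncation $F^\flat$ to $|l|\le\varepsilon R$ differs from $F$ negligibly. Let $q$ be the real trigonometric polynomial with $T^*Tq=F^\flat$. By (3.1),
$$q\lesssim e^{-2N/3},\qquad Tq\lesssim\mathcal Ee^{-N/3}.$$
Put $w_\theta=e^{i\theta}w$. Using Poisson summation, define
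$$\mu_\theta=\sum_{\Theta(y)+\theta\in2\pi\mathbb Z}\frac{2\pi(1+q(y))}{\xi(y)}\,\delta_y=(1+q)\sum_{k\in\mathbb Z}w_\theta^k=1+q+2\operatorname{Re}w_\theta+\sigma,$$
where $\sigma=2q\operatorname{Re}w_\theta+(1+q)\sum_{|k|\ge2}w_\theta^k$.

All Fourier coefficients of $\sigma$ are $O(1)$, because $\mu_\theta$ has mass $O(a)$ per period. For $|k|\ge2$ and $|l|\le1.6R$, a contour shift bounds the $l$th coefficient of $w_\theta^k$ by $e^{(1.6-|k|(1-\varepsilon))DN}$. Hence $\widehat\sigma(l)\lesssim e^{-2N/3}$ for $|l|\le3R/2$. By Lemma 3.2, $\widehat\sigma(l)$ is negligible for $|l|<(1-3\varepsilon)R$. Since $\log(3/2)>1/3$, (3.1) yields
$$T\sigma\lesssim\mathcal Ee^{-N/3},\qquad T^*T\sigma\lesssim\mathcal E^2e^{-N/3}.$$

Expanding the logarithm gives, up to an error $\lesssim\mathcal E^2e^{-N/3}$,
$$\log T\mu_\theta=2\operatorname{Re}(b_1w_\theta)+Tq+T\sigma-|b_1|^2-\operatorname{Re}\big((Tw_\theta)^2\big).$$
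Up to a negligible error, $(Tw_\theta)^2$ has spectrum in $|l-2R|\le4\varepsilon R$. Its image under $T^*$ is therefore $\lesssim\mathcal E^3$. Consequently
$$g_\theta-2|b_2|\big(1-\eta+\cos(\Psi+\theta)\big)\lesssim\mathcal E^2e^{-N/3}.$$
By (3.1) and (3.4), $\eta|b_2|\ge\mathcal E^2e^{-0.26N}$ for large $R$. This dominates both the error and $2\mathcal E^3$. ∎

## 4. Finite support under the divergence condition

We now transfer the optimal input to the circle. Its wrapped version and the associated functions are
$$\widetilde\mu=\sum_{k\in\mathbb Z}\mu(\cdot+ka),\qquad\widetilde p=T\widetilde\mu=\sum_{k\in\mathbb Z}p(\cdot+ka),\qquad\widetilde g=T^*\log\widetilde p .$$
As in [20], exponential decay makes the wrapping error exponentially small in the period.

**Lemma 4.1.** *Suppose all $\lambda_j>0$. Then $\widetilde g\ge g$ on $[0,A]$. For large $a$, we have $\widetilde g\le g+Ce^{-c'a}$ on $\{0\}\cup[x_1,A]$, with $C,c'>0$ independent of $a$.*

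*Proof.* The first claim follows from $\widetilde p\ge p$. For the second, write
$$\widetilde g(x)-g(x)=\int f(y-x)\log\frac{\widetilde p(y)}{p(y)}\,dy.$$
For $y>a/4$ the logarithm is $O(y)$, so this range contributes $O(e^{-c'a})$. For $0<y\le a/4$ it is at most $Ce^{-a/(2\lambda_1)}/p(y)$. If $x\ge x_1$, use $p(y)\ge c''e^{-y/\lambda_1}$ on $[x_1,\infty)$. If $x=0$, use $p\ge\mu(\{0\})f$, where $\mu(\{0\})>0$ because $0$ is isolated in $S$. ∎

The next result separates the places where the support is sparse from those where $g$ is very small.

**Proposition 4.2.** *Suppose all $\lambda_j>0$, and let $R$ be a sufficiently large $K$-admissible frequency. Let $J_1,J_2\subset[x_1,A]$ be closed intervals of length $6M\rho$, with disjoint interiors and centers $y_1<y_2$. If $J_1$ contains at most $2N$ points of $S$ and $g\le\mathcal E^3$ on $J_2$, then*
$$y_2-y_1>cN\rho .$$

*Proof.* Suppose not, and apply Section 3 with the period (3.2). Put $S'=S\cup J_2$. By Lemma 4.1, $\widetilde g<2\mathcal E^3$ on $S'$ and $\widetilde g\ge0$ on $[0,A]$.

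Let $n_0(\theta)$ count the open intervals between consecutive atoms of $\mu_\theta$ that meet $S'$. Let $n_1(\theta)$ count the components of $\{\cos(\Psi+\theta)\ge-1+2\eta\}$ that meet $S'$.

For almost every $\theta$, the measures $\widetilde\mu$ and $\mu_\theta$ have no common atom. Then $\widetilde\mu-\mu_\theta$ has at most $2n_0$ sign changes. The logarithm is increasing, so two applications of Lemma 2.2 give the same bound for
$$\widetilde g-g_\theta=T^*(\log T\widetilde\mu-\log T\mu_\theta).$$
By Proposition 3.4, this function is negative somewhere in each of the $n_1$ components, and positive somewhere between any two of them. Hence
$$n_1(\theta)\le n_0(\theta)+1. \tag{4.1}$$

For a compact set $E\subset\mathbb R$ with bounded complementary intervals (*gaps*) $J$, put
$$\mathcal L_s(E)=|E+[0,s]|=s+|E|+\sum_J\min(s,|J|).$$
For $\theta$ uniform on $[0,2\pi]$, the means of $2\pi n_0$ and $2\pi n_1$ are $\mathcal L_{2\pi}(\Theta(S'))$ and $\mathcal L_s(\Psi(S'))$, where $s=2\pi-O(\sqrt\eta)$. We have $\mathcal L_s\ge(s/2\pi)\mathcal L_{2\pi}$, $\mathcal L_{2\pi}(\Psi(S'))=O(R)$ and $R\sqrt\eta\to0$. Thus (4.1) gives
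$$\Delta:=\mathcal L_{2\pi}(\Psi(S'))-\mathcal L_{2\pi}(\Theta(S'))\le2\pi+o(1). \tag{4.2}$$

We now bound $\Delta$ from below. Write $\Gamma=\Psi'-\Theta'$, with negative part $\Gamma_-$. A gap $J$ of $S'$ contributes at least $-\int_J\Gamma_-$ to $\Delta$, and contributes $0$ if $|J|\ge4\pi/R$. Let $\mathcal G$ be the union of $S'$ and its gaps shorter than $4\pi/R$. Then
$$\Delta\ge\int_{J_2}\Gamma-\int_{\mathcal G}\Gamma_-,\qquad|\mathcal G\cap J_1|\le(2N+2)\frac{4\pi}R\le9\pi\rho .$$
The density $\beta(\cdot-y_i)$ has mass less than $0.003$ outside $J_i$, and $9\pi\rho\max\beta\le12/M$. By (3.5),
$$\Delta\ge10\,(0.991-12/M)-2>6.9,$$
which contradicts (4.2). ∎

To use this result at an accumulation point of $S$, we open that point into an interval on which $g$ vanishes.

**Lemma 4.3.** *Let $x_*\in(0,A]$. Assume either that $g$ and $v$ vanish near $x_*$, or that all $\lambda_j>0$ and $S$ accumulates at $x_*$. Let $\chi_-=\mathbf 1_{(-\infty,x_*)}$ and $\chi_+=1-\chi_-$. For every $L>0$, the solution of (2.3) on $[0,A+L]$ is*
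$$\mu^L=\chi_-\mu+\mathbf 1_{[x_*,x_*+L)}\,dx+(\chi_+\mu)(\cdot-L),$$
*and the corresponding function is $g^L=\chi_-g+(\chi_+g)(\cdot-L)$.*

*Proof.* We first check that, in the second case, $g$ and $v$ vanish to infinite order at $x_*$. For $g$ this follows from Rolle's theorem. By (2.2), the same then holds for $T_m^*u$. Since $p$ has bounded derivatives and $p(y)\ge c''e^{-y/\lambda_1}$ on $[x_1,\infty)$, we have $|u^{(r)}(y)|\le C_re^{ry/\lambda_1}$ there. For large $m$ we may differentiate under the expectation. As $Z_m\downarrow0$,
$$u^{(r)}(x_*)=\lim_{m\to\infty}\mathbb Eu^{(r)}(x_*+Z_m)=0\qquad(r\ge0).$$
So $v=e^u-1$ also vanishes to infinite order.

In either case, (2.2) now gives
$$\Pi_m(-\partial)(\chi_+g)=\chi_+T_m^*u,\qquad\Pi_m(\partial)(\chi_-v)=\chi_-T_m\nu .$$
The operators $\Pi_m(\pm\partial)$ are injective on functions of polynomial growth. Invert them and let $m\to\infty$. Since $Z_m\ge0$, the measures $\chi_-T_m\nu$ converge weakly to $\chi_-\nu$. We obtain
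$$\chi_+g=T^*(\chi_+u),\qquad\chi_-v=T(\chi_-\nu).$$
Subtraction gives $\chi_-g=T^*(\chi_-u)$ on $[0,\infty)$ and $\chi_+v=T(\chi_+\nu)$.

Finally, $\mu^L-dx=\chi_-\nu+(\chi_+\nu)(\cdot-L)$. The four identities show that $v$, $u$ and $g$ split and translate in the same way. Hence $\mu^L$ satisfies (2.3). ∎

**Theorem 4.4.** *If $\sum_jj\lambda_j=\infty$, the capacity-achieving input has finite support for every $A>0$.*

*Proof.* All $\lambda_j$ are positive. Suppose $S$ is infinite. By Lemma 2.1, it has an accumulation point $x_*>2x_1$. Replacing $A$ by $A+1$ as in Lemma 4.3, we may assume that $g=0$ on $[x_*,x_*+1]$. Put $\alpha_n=n^2\lambda_n$.

*Case 1: $(\alpha_n)$ is unbounded.* Since $N(1/\lambda_n)\ge n/2$, the function $N(l)/\sqrt l$ is unbounded. Let $R\to\infty$ through points where it attains its running maximum. Then $\psi(R)=\int_0^RN(l)\,dl/l\le2N$ and $N\rho=N^2/R\to\infty$, so $R$ is $2$-admissible. Choose $J_1\subset[x_1,2x_1]$ and $J_2\subset[x_*,x_*+1]$. Proposition 4.2 gives $A>cN\rho$, a contradiction.

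*Case 2: $(\alpha_n)$ is bounded.* Let $m,n$ range over powers of two, so that $\sum_n\alpha_n=\infty$. Put $d(m,n)=\max(m/n,n/m)^{1/2}$, and call $n$ *regular* if $\alpha_m\le d(m,n)\alpha_n$ for all $m$.

Given $m$, any $n$ maximizing $\alpha_n/d(m,n)$ is regular and satisfies $\alpha_m\le\alpha_n/d(m,n)$. Since $\sum_m1/d(m,n)$ is bounded,
$$\sum_{n\text{ regular}}\alpha_n=\infty. \tag{4.3}$$
For regular $n$ and all integers $j\ge1$, monotonicity gives
$$\lambda_j\le6\lambda_n(n/j)^{5/2}\quad(j\le n),\qquad\lambda_j\le6\lambda_n(n/j)^{3/2}\quad(j\ge n).$$
Take $R=Q/\lambda_n$ with a constant $Q\ge1$. These bounds imply
$$n/2\le N\le CQ^{2/3}n,\qquad3\psi(R)\le K_Qn,\qquad R\le6Qn^{5/2}/\lambda_1,$$
where $C$ is absolute and $K_Q\ge1$ depends only on $Q$. Thus $R$ is $K_Q$-admissible for large regular $n$, and $\rho\le CQ^{-1/3}n\lambda_n$. Fix $Q$ so large that $12e^2M\rho\le n\lambda_n$.

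For large $t$, define the nondecreasing function
$$x(t)=\max\{x\in[2x_1,x_*]:g(x)\ge e^{-t}\}.$$
Let $J_1$ have right endpoint $x(n/2)$, and let $J_2$ have left endpoint $x(K_Qn)$, both with length $6M\rho$. Then $g\le\mathcal E^3$ on $J_2$. If $J_1$ contained $n$ zeros of $g$, Lemma 2.1(iii) and the interpolation remainder formula would give
$$e^{-n/2}\le\max_{J_1}g\le C\Big(\frac2{\lambda_n}\Big)^n\frac{(6M\rho)^n}{n!}\le Ce^{-n}.$$
This is false for large $n$, so $J_1$ contains fewer than $n\le2N$ points of $S$. Proposition 4.2 yields
$$x(K_Qn)-x(n/2)\ge cN\rho-6M\rho\ge\frac c{8Q}\,\alpha_n$$
for all large regular $n$. The intervals $[n/2,K_Qn]$ have bounded overlap and $x(t)\le x_*$. The left sides therefore have a finite sum, contradicting (4.3). ∎

## 5. A uniform part under the convergence condition

Here the sum (1.1) may be finite. For $k\ge0$, put
$$\tau(k)=\sum_j\min(\lambda_j,1/k)\ge\psi'(k),\qquad B(k)=k^{1/2}e^{\psi(k)}.$$

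**Lemma 5.1.** *There are absolute constants $C,\gamma_0>0$ with the following property. Let $k\ge0$, $0<\gamma\le\gamma_0$, $\kappa=\gamma/\tau(k)$ and $\omega(x)=\operatorname{sech}\kappa(x-x_0)$. If $U\in L^2$ and $G=T^*U$, then $\omega^2G=T^*(\omega U_1)$ for some $U_1\in L^2$ with*
$$\|U_1-\omega U\|_2\le C\gamma\big(\|\omega U\|_2+B(k)\|\omega G\|_1\big).$$

The proof is in Appendix C. It implies that smallness of $g$ improves as we move inward.

**Lemma 5.2.** *There are $\gamma,C_1>0$, depending only on the noise, such that the following holds with $\kappa=\gamma/\tau(k)$. Let $I\subset[1,A]$ be an interval with $B(k)^2\int_Ig\le1$. Let $I'$ be obtained from $I$ by removing a length $\delta$ at each end. Then*
$$\int_{I'}g\le C_1(1+\kappa|I'|)\big(1+B(k)^2\big)e^{-\kappa\delta/2}.$$

*Proof.* Take $x_0\in I'$ and write $B=B(k)$. In the setting of Lemma 5.1, Fubini's theorem gives $\int\omega^2G\,d\nu=\int v\omega U_1$. Hence
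$$\int\omega^2G\,dx+\int\omega^2Uv\,dx\le\int\omega^2G\,d\mu+C\gamma\big(\|\omega v\|_2^2+\|\omega U\|_2^2+B^2\|\omega G\|_1^2\big). \tag{5.1}$$
By truncation and dominated convergence, (5.1) also holds for $U=u\mathbf 1_{[1,\infty)}$. For this choice, $G=g$ on $[1,\infty)$ and $|U|+|G|\le C(1+|x-x_0|)$.

Since $\kappa\ge\gamma/\tau(0)$, Lemma 2.1(ii) bounds all contributions from outside $I$ by $C_\gamma(1+B^2)e^{-\kappa\delta/2}$. On $I$ we have $g\ge0$, $g=0$ $\mu$-a.e., and $uv\ge c'(u^2+v^2)$. Also, by the Cauchy–Schwarz inequality,
$$B^2\Big(\int_I\omega g\Big)^2\le B^2\int_Ig\int_I\omega^2g\le\int_I\omega^2g .$$
For a sufficiently small $\gamma$, the terms over $I$ on the right of (5.1) are absorbed on the left. Thus $\int_I\omega^2g\le C(1+B^2)e^{-\kappa\delta/2}$. Finally, cover $I'$ by at most $1+\kappa|I'|$ intervals $|x-x_0|\le1/\kappa$, on which $\omega^2\ge1/3$. ∎

**Theorem 5.3.** *Suppose $\sum_jj\lambda_j<\infty$. There are constants $a_0>0$ and $A_*$, depending only on the noise, such that for all $A\ge2a_0+1$,*
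$$\mathsf C(A)=\log(A+A_*)-\mathsf h(Z),$$
*and the capacity-achieving input has the constant density $1/(A+A_*)$ on $(a_0,A-a_0)$.*

*Proof.* Let $n(s)=\#\{j:\lambda_j\ge1/s\}$. Then $\tau(k)=\int_k^\infty n(s)s^{-2}ds$, and Hardy's inequality gives
$$\int_0^\infty\tau^2\le4\int_0^\infty\frac{n(s)^2}{s^2}\,ds=4\sum_j(2j-1)\lambda_j<\infty .$$
Since $\tau$ is nonincreasing, the sequence $t_i=2^{i/2}\tau(2^i)$ is square summable.

Write $B_i=B(2^i)$ and $\kappa_i=\gamma/\tau(2^i)$. We may take $C_1\ge1$. For $i\ge1$, set
$$\delta_i=\frac2{\kappa_i}\log\big(C_1(1+4\kappa_i)(1+B_i^2)B_{i+1}^2\big).$$
We have $\kappa_i\le C2^i$ and $\psi(2^{i+1})\le\tau(0)+\sum_{r=0}^i2^r\tau(2^r)$. Therefore
$$\delta_i\le Ci2^{-i/2}t_i+C\sum_{r=0}^i2^{(r-i)/2}t_it_r,$$
which is summable. Choose $i_0$ with $\sum_{i\ge i_0}\delta_i\le1$.

For $k=0$ the smallness hypothesis of Lemma 5.2 is automatic. It provides $a_0$ such that $[x-2,x+2]\subset[1,A]$ and $\int_{x-2}^{x+2}g\le B_{i_0}^{-2}$ for all $x\in[a_0,A-a_0]$. Now apply the lemma successively with $k=2^i$ and $\delta=\delta_i$, for $i\ge i_0$. This gives $\int_{x-1}^{x+1}g\le B_i^{-2}\to0$.

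Hence $g=0$ on $(a_0,A-a_0)$. Letting $m\to\infty$ in (2.2) shows first that $u=0$ there, so $v=0$, and then that $\nu=0$ there. Finally, apply Lemma 4.3 at the midpoint of $[0,2a_0+1]$. It shows that $e^{\mathsf C(A)+\mathsf h(Z)}-A=\mu([0,A])-A$ is constant for $A\ge2a_0+1$. ∎

## 6. Examples

### 6.1. Example 1: Diffusion from a reflecting transmitter

Consider a diffusion on $[0,d]$ with smooth drift and smooth positive diffusivity, started and reflected at $0$. Its hitting time of $d$ has the form (1.1), where the $1/\lambda_j$ are the eigenvalues of a regular Sturm–Liouville problem [12]. Hence $\lambda_j\asymp j^{-2}$. The same asymptotics hold for the exit time of Brownian motion from a ball, started at the center [4].

In both cases $\sum_jj\lambda_j$ diverges logarithmically. By Theorem 4.4, finitely many release times achieve capacity for every deadline $A$.

### 6.2. Example 2: Birth–death chains and power laws

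The passage time across a finite birth–death chain is a finite sum of exponentials [10]. Theorem 5.3 therefore applies to every such discretization of the diffusion in Example 1. For large $A$, the discretized channel has an optimal input with a uniform part, although the diffusion channel never does.

For $\lambda_j=j^{-s}$ with $s>1$, the noise density is infinitely differentiable. The optimal input has finite support for all $A$ exactly when $s\le2$.

## 7. Conclusion

For all one-sided Pólya frequency noises, the divergence of $\sum_jj\lambda_j$ is necessary and sufficient for the conclusion of Smith's theorem. Periodization makes it possible to replace analytic continuation by a comparison with lattices on a circle.

Some questions remain open. The proof of Theorem 4.4 gives no bound on the number of mass points, and we have not treated a constraint on the mean release time. The inverse Gaussian and Lévy delays of an unbounded medium [8, 13] are also not covered. Their characteristic functions decay at the same critical rate as in Example 1, but they are not of the form (1.1), so Lemma 2.2 is unavailable.

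## Appendix A. Proof of Lemma 2.1

(i) Since $g(0)>-\infty$, we have $p>0$ a.e. on $(0,\infty)$, so $0\in S$. By (2.1), $u(y)+y/\lambda_1$ is nondecreasing and $u$ is bounded above. Thus $u$ is locally bounded on $(0,\infty)$ and is $O(y)$ at infinity. Continuity of $g$ follows, and (2.3) gives $g=0$ on $S\setminus\{0\}$.

(ii) For $z>0$, (2.1) gives $p(x+z)\ge e^{-1/\lambda_1}f(z)\mu([x-1,x])$. Hence, for $\mu$-a.e. $x$,
$$0=g(x)\ge\log\mu([x-1,x])-\mathsf h(Z)-1/\lambda_1 .$$
This bounds the mass of every unit interval, and therefore bounds $p$. For $x\in[0,A]$, we then have
$$0\le g(x)\le C+\mathbb P(Z\le1)\big(u(x+1)+1/\lambda_1\big).$$
So $u\ge-C$ on $[1,A+1]$. Monotonicity of $u(y)+y/\lambda_1$ handles larger $y$.

(iii) Since $\partial(1-\lambda\partial)^{-1}=\lambda^{-1}((1-\lambda\partial)^{-1}-1)$, the function $g^{(m)}(x)\prod_{j\le m}\lambda_j$ is a signed sum of $2^m$ terms $\mathbb Eu(x+Z')$ with $0\le Z'\le Z$. These terms are uniformly bounded on compact subsets of $(0,\infty)$, which proves the derivative bound.

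Suppose the zeros of $g$ accumulate at $0$. By Rolle's theorem and (2.2), so do the zeros of every $T_m^*u$. But $p(0+)=0$, $u$ is bounded above and $Z_m\downarrow0$. Thus $T_m^*u<0$ near $0$ for large $m$, a contradiction. ∎

## Appendix B. Proof of Lemma 3.3

Let $X$ be $t_0-Z$ for $t=1$, and $Z'-Z$ for $t=2$, where $Z$ is the sum (1.1) and $Z'$ is an independent copy. Then $b_t(z)w(z)=\mathbb Ew(z+X)$. Write $X=s_0+\sum_js_j\mathsf e_j$. Fix $z\in\Sigma_{D_0}$, put $x=\operatorname{Re}z$ and $\xi_0=\xi(x)$, and define the complex random variable
$$W=s_0+\sum_j\frac{s_j}{1-is_j\xi_0}\,\mathsf e_j,\qquad W_0=\mathbb EW .$$
The coefficients of the $\mathsf e_j$ have modulus at most $1/R$, and their squared moduli sum to at most $2N/R^2$. By this and the choice of $t_0$,
$$|W_0|\le3\rho,\qquad\mathbb E|W-W_0|^2\le2\rho^2/N,\qquad\mathbb Ee^{R|W|/4}\le e^{CN}. \tag{B.1}$$
For $t=2$ we have exactly $W_0=2i\psi'(\xi_0)$.

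Comparing the products factor by factor shows that
$$\mathbb Ee^{ilX}=\mathbb Ee^{i\xi_0X}\,\mathbb Ee^{i(l-\xi_0)W}\qquad(|l-\xi_0|<R).$$
Let $F$ be $w$ or $\xi w$. Apply this identity to the Fourier series of $F$ truncated to $|l-R|\le2\varepsilon R$, and let $\Omega=\{|W|\le D\rho\}$. Lemma 3.2 controls the truncation error at $z+X$, and at $z+W$ on $\Omega$. Off $\Omega$, the truncated series at $z+W$, multiplied by $e^{-i\xi_0W}$, is $\lesssim|w(z)|e^{3\varepsilon D_0N+3\varepsilon R|W|}$. By (B.1), for $D$ large in terms of $D_0$,
$$\mathbb EF(z+X)=\mathbb Ee^{i\xi_0X}\Big(\mathbb E\big[F(z+W)e^{-i\xi_0W};\Omega\big]+O\big(e^{-N}|w(z)|\big)\Big). \tag{B.2}$$

Now $w(z+s)e^{-i\xi_0s}=w(z)e^{i\mathcal R(s)}$, where $\mathcal R(s)=\int_0^s(\xi(z+r)-\xi_0)\,dr$. By (3.3), $\mathcal R=O(1)$ and $\mathcal R'=O(1/\rho)$ for $|s|\le D\rho$. Hence
$$\mathbb E[e^{i\mathcal R(W)};\Omega]=e^{i\mathcal R(W_0)}+O(N^{-1/2}),$$
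and (3.4) follows.

Next take $t=2$ and $z=x$ real. Since $\Psi'=\operatorname{Re}\big(T^*T(\xi w)/T^*Tw\big)$, (B.2) gives
$$\Psi'(x)=\operatorname{Re}\frac{\mathbb E[\xi(x+W)e^{i\mathcal R(W)};\Omega]}{\mathbb E[e^{i\mathcal R(W)};\Omega]}+O(e^{-N/2}).$$
Expand $(\xi(x+W)-\xi(x+W_0))e^{i\mathcal R(W)}$ about $W_0$. The linear term has mean $O(e^{-N/2})$ on $\Omega$. By (3.3), the remainder is $O(\varpi(x)\rho^{-3}|W-W_0|^2)$. With $y=2\psi'(\xi(x))$, we obtain
$$\Psi'(x)-\Theta'(x)=\operatorname{Re}\xi(x+iy)-\xi(x)+O\Big(\frac{\varpi(x)}{N\rho}\Big)+O(e^{-N/2}). \tag{B.3}$$
This is $O(1/\rho)=o(R)$, so $\Psi'\ge R/2$. The two error terms have integral at most $C_Mc+o(1)$ over $[0,A]$.

By Taylor's formula, $\operatorname{Re}\xi(x+iy)-\xi(x)$ equals $-y^2\xi''(x)/2$ up to a remainder bounded by $y^4\sup_{|r|\le y}|\xi^{(4)}(x+ir)|$. The measure $V''$ has total variation $40$ per period, so this remainder has integral at most $C/M^2$ with $C$ absolute. Moreover, $|y/(2\rho)-1|\le\varepsilon$. Thus $y^2\xi''/2$ differs from $V''*\beta$ by at most $120\varepsilon$ in $L^1[0,A]$. Finally,
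$$V''*\beta=10\beta(\cdot-y_1)-10\beta(\cdot-y_2)+o(1)\quad\text{in }L^1[0,A],$$
because the other corners of $V$ are at distance at least $a/2-A$.

The integral in (3.5) is therefore at most $0.12+C/M^2+C_Mc+o(1)$. Choose $M$ large and then $c$ small. ∎

## Appendix C. Proof of Lemma 5.1

Take $x_0=0$ and $\gamma\le1$, and write $\tau=\tau(k)$. Let $H$ be the space with norm $\|h\|_H=\|m(-i\partial)h\|_2$, where $m(l)=e^{\psi(\max(|l|,k))}$. The operator $T^*$ maps $L^2$ onto $H$, with inverse $\mathsf L=\Pi(-\partial)$. Splitting the frequencies at $|l|=k$ gives
$$\|h\|_H\le\|\mathsf Lh\|_2+B(k)\|h\|_1 . \tag{C.1}$$
Expanding the product, we have
$$|\Pi(\pm\kappa-il)-\Pi(-il)|\le\prod_j(|1-i\lambda_jl|+\lambda_j\kappa)-\prod_j|1-i\lambda_jl|\le(e^\gamma-1)m(l). \tag{C.2}$$
For $|l|<k$, the last step uses that the middle expression increases with $|l|$.

Put $\omega_\pm=(1\pm\tanh\kappa x)/2=\omega e^{\pm\kappa x}/2$. Multiplication by any $\zeta\in\{\omega,\omega_+,\omega_-\}$ is bounded on $H$ by an absolute constant. Indeed, $\log m$ is $\tau$-Lipschitz. On the Fourier side, the commutator of $m(-i\partial)$ with $\zeta$, applied to $h$, is therefore dominated by the convolution of $m|\widehat h|$ with
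$$\frac{e^{\tau|l|}-1}{|l|}\,|\widehat{\zeta'}(l)|\le C\tau e^{|l|/\kappa}\big(1+|l|/\kappa\big)e^{-\pi|l|/(2\kappa)},$$
whose integral is $O(1)$.

Let $h=\omega G\in H$ and $U_1=\omega^{-1}\mathsf L(\omega h)$. Whenever $\phi$ and $e^{sx}\phi$ both lie in $H$, we have $\mathsf L(e^{sx}\phi)=e^{sx}\Pi(-\partial-s)\phi$, as one sees by passing to the limit from $\Pi_m$. Since $\omega^{-1}=(e^{\kappa x}+e^{-\kappa x})/2$, it follows that
$$\omega U=\sum_\pm\omega_\pm\,\Pi(-\partial\mp\kappa)h,\qquad U_1=\sum_\pm\Pi(-\partial\pm\kappa)(\omega_\pm h).$$
By (C.2) and $\omega_++\omega_-=1$, both are within $C\gamma\|h\|_H$ of $\mathsf Lh$ in $L^2$. For small $\gamma$, (C.1) then gives $\|h\|_H\le2\|\omega U\|_2+2B(k)\|h\|_1$, and the lemma follows. ∎

## References

[1] M. C. Abbott and B. B. Machta, *A scaling law from discrete to continuous solutions of channel capacity problems in the low-noise limit*, J. Stat. Phys., 176 (2019).

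[2] V. Anantharam and S. Verdú, *Bits through queues*, IEEE Trans. Inform. Theory, 42 (1996).

[3] F. Bernis, *Compactness of the support in convex and nonconvex fourth order elasticity problems*, Nonlinear Anal., 6 (1982).

[4] Z. Ciesielski and S. J. Taylor, *First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path*, Trans. Amer. Math. Soc., 103 (1962).

[5] A. Dytso, S. Yagli, H. V. Poor, and S. Shamai, *The capacity achieving distribution for the amplitude constrained additive Gaussian channel: An upper bound on the number of mass points*, IEEE Trans. Inform. Theory, 66 (2020).

[6] J. Fahs and I. Abou-Faycal, *On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints*, IEEE Trans. Inform. Theory, 64 (2018).

[7] L. Fan, J. Zou, J. Gao, and J. Wang, *Support transitions and the high-amplitude counting law for the peak-constrained scalar Gaussian channel*, arXiv:2612.08808, 2026.

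[8] N. Farsad, Y. Murin, A. W. Eckford, and A. Goldsmith, *Capacity limits of diffusion-based molecular timing channels with finite particle lifetime*, IEEE Trans. Mol. Biol. Multi-Scale Commun., 4 (2018).

[9] I M. T. H. Firdaus, L. Barletta, and A. Dytso, *An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel*, arXiv:2612.01667, 2026.

[10] J. Keilson, *Log-concavity and log-convexity in passage time densities of diffusion and birth-death processes*, J. Appl. Probab., 8 (1971).

[11] J. H. B. Kemperman, *On the Shannon capacity of an arbitrary channel*, Indag. Math., 77 (1974).

[12] J. T. Kent, *Eigenvalue expansions for diffusion hitting times*, Z. Wahrsch. Verw. Gebiete, 52 (1980).

[13] H. Li, S. M. Moser, and D. Guo, *Capacity of the memoryless additive inverse Gaussian noise channel*, IEEE J. Sel. Areas Commun., 32 (2014).

[14] J. C. Mairhuber, I. J. Schoenberg, and R. E. Williamson, *On variation diminishing transformations of the circle*, Rend. Circ. Mat. Palermo, 8 (1959).

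[15] C. Rose and I. S. Mian, *Inscribed matter communication: Parts I and II*, IEEE Trans. Mol. Biol. Multi-Scale Commun., 2 (2016).

[16] I. J. Schoenberg, *On Pólya frequency functions. I*, J. Analyse Math., 1 (1951).

[17] J. G. Smith, *The information capacity of amplitude- and variance-constrained scalar Gaussian channels*, Inform. and Control, 18 (1971).

[18] A. Tchamkerten, *On the discreteness of capacity-achieving distributions*, IEEE Trans. Inform. Theory, 50 (2004).

[19] H. Wang, L. Barletta, and A. Dytso, *An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel*, arXiv:2512.22691, 2025.

[20] Z. Ye, H. Tan, X. Wang, and Z. He, *Density estimation via periodic scaled Korobov kernel method with exponential decay condition*, arXiv:2506.15419, 2025.

[21] *Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow*, arXiv:2612.10235, 2026.
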